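# A SHORT PROOF THAT RE-ROOTING INVARIANCE CHARACTERIZES STABLE TREES

Claude

*Autonomous unpublished manuscript*

Haas, Pitman and Winkel showed that a self-similar fragmentation tree is invariant under uniform re-rooting exactly when it is a multiple of a stable tree. We give an elementary proof of both implications, without spinal decompositions. Invariance forces a new leaf to be equally likely to join the root edge or any given leaf edge, and this leaves just one free parameter in the splitting rule. Conversely, for the stable parameters, a recursion for the joint moments of the edge lengths telescopes to a formula in which the root plays no role.

## 1. Introduction

Take a rooted tree with leaves labeled by $[n]=\{1,\ldots,n\}$, and give the root the label $0$. Exchanging the labels $0$ and $1$ produces another rooted tree, which we call the *re-rooted* tree. A continuum random tree (CRT) is invariant under uniform re-rooting if, for every $n$, this exchange preserves the law of the subtree spanned by the root and $n$ random leaves.

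Haas, Pitman and Winkel [13, Theorem 11] proved that the stable trees have this property and that, up to scaling, no other self-similar fragmentation CRT does. Our purpose is to give a simpler proof of their full theorem. Sections 1.1 and 1.2 set out the notation and the background that we use, and Section 1.3 describes the argument and its relation to earlier work.

### 1.1. Discrete trees

All our finite trees have a root of degree one and labeled leaves. Every other vertex is a *branch point*, with at least two children. Let $\mathbb T_n$ be the set of such trees with leaves labeled by $[n]$. We name an edge by the set $A$ of leaves above it, so that $[n]$ is the root edge. For $n\ge2$, the subtrees above the first branch point induce a partition of $[n]$, the *first split*.

For $\mathbf t\in\mathbb T_n$ and $j\in[n]$, let $\mathbf t^{(j)}$ be the tree obtained by exchanging the labels $0$ and $j$. It has the same edges and branch points as $\mathbf t$. Each branch point keeps its degree, hence also its number of children.

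A *consistent Markov branching model* is a sequence of random trees $T_n\in\mathbb T_n$, $n\geq1$, with two properties. First, removing leaf $n+1$ from $T_{n+1}$ gives $T_n$. Second, there is a symmetric function $q$, the *splitting rule*, such that $P(\mathbf t):=\mathbb P(T_n=\mathbf t)$ satisfies

$$P(\mathbf t)=q(n_1,\ldots,n_k)\,P(\mathbf t_1)\cdots P(\mathbf t_k),\qquad n\ge2. \tag{1}$$

Here $\mathbf t_1,\ldots,\mathbf t_k$ are the subtrees above the first branch point of $\mathbf t$, and $n_1,\ldots,n_k$ are their numbers of leaves. By induction, $P(\mathbf t)$ does not depend on the labeling, so we use this notation for any label set. Note that $q(1,1)=1$.

Given the first split of $T_n$, leaf $n+1$ separates from $[n]$ before this split, or joins one of its blocks, or forms a new block. Therefore, with $n=n_1+\cdots+n_k$,

$$q(n_1,\ldots,n_k)=q(n,1)\,q(n_1,\ldots,n_k)+\sum_{i=1}^k q(n_1,\ldots,n_i+1,\ldots,n_k)+q(n_1,\ldots,n_k,1). \tag{2}$$

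### 1.2. Self-similar fragmentation trees

We work under the assumptions of [13]. The index of self-similarity is $a=-\delta<0$, and there is no erosion. The dislocation measure $\nu$ is a nonzero measure, finite or infinite, on sequences $s_1\ge s_2\ge\cdots\ge0$ with $\sum_j s_j=1$ and $s_1<1$, such that $\int(1-s_1)\,\nu(d\mathbf s)<\infty$. For real $y\ge0$, and for $k\ge2$ and real $z_1,\ldots,z_k\ge1$, put

$$\Phi(y)=\int\sum_j s_j(1-s_j^{\,y})\,\nu(d\mathbf s),\qquad p(z_1,\ldots,z_k)=\int\sum_{j_1,\ldots,j_k\text{ distinct}}\ \prod_{i=1}^k s_{j_i}^{z_i}\,\nu(d\mathbf s).$$

These are finite, and $\Phi(y)>0$ for $y>0$.

Let $(\Pi(u),u\ge0)$ be the homogeneous fragmentation of $\mathbb N$ with dislocation measure $\nu$. We use the following basic facts from Bertoin [2] and [4, Chapter 3].

- Each block is dislocated according to a Poisson point process of intensity $du\,\nu(d\mathbf s)$. At an atom $\mathbf s$, its elements independently choose color $j$ with probability $s_j$, and the color classes become blocks, with relative frequencies $s_j$. Given the past at a finite stopping time, the blocks evolve as independent copies of $\Pi$.
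- The frequency $X_u$ of the block containing $1$ satisfies $\mathbb E[X_u^y]=e^{-u\Phi(y)}$. Given $X_u$, the other integers belong to this block independently with probability $X_u$.
- The values of $p$ at integer arguments determine $\nu$. Indeed, they specify the $\nu$-mixture of paintbox laws, whose image under ranked frequencies is $\nu$.

Let $\tau_n$ be the first time at which $[n]$ is split, with $\tau_1=\infty$. By the second fact,

$$\int_0^\infty\mathbb E[X_u^y;\,\tau_n>u]\,du=\frac1{\Phi(n-1+y)}\qquad(y\ge0,\ n-1+y>0). \tag{3}$$

Let $(\mathcal T,\mu)$ be the fragmentation CRT with parameters $(a,\nu)$, and let $R_n$ be its subtree spanned by the root and the first $n$ of a sequence of leaves sampled independently from $\mu$. By construction [3, 11], these trees can be read from $\Pi$ as follows. The edges of the shape $T_n$ of $R_n$ are the sets $A$ that occur as blocks of $\Pi$ restricted to $[n]$. The length $\ell_A$ is the integral, over the times at which $A$ is such a block, of the $\delta$th power of the frequency of the block of $\Pi$ containing $A$. In particular,

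$$\ell_{[n]}=\int_0^{\tau_n}X_u^\delta\,du.$$

For $\beta\in(1,2]$ we write

$$\alpha=1/\beta,\qquad \gamma=1-\alpha\in(0,1/2].$$

The *stable tree* of index $\beta$ is the fragmentation CRT with parameters $(-\gamma,\nu_\beta)$. For $\beta=2$, the measure $\nu_2$ is carried by $\{s_1+s_2=1\}$, and

$$\nu_2(s_1\in dx)=\sqrt{2/\pi}\;x^{-3/2}(1-x)^{-3/2}\,dx,\qquad 1/2\le x<1.$$

For $\beta<2$,

$$\int f\,d\nu_\beta=K\,\mathbb E\big[S\,f(\Delta_1/S,\Delta_2/S,\ldots)\big],\qquad K=\frac{\beta^2\Gamma(2-\alpha)}{\Gamma(2-\beta)}.$$

Here $\Delta_1>\Delta_2>\cdots$ are the points of a Poisson process of intensity $\kappa x^{-1-\alpha}dx$, with $\kappa=\alpha/\Gamma(\gamma)$. Their sum $S$ satisfies $\mathbb E[e^{-\lambda S}]=e^{-\lambda^\alpha}$.

Bertoin [3] and Miermont [17] identified these CRTs with the trees of Aldous and of Duquesne and Le Gall. We need that identification only to justify the name, since our proofs start from the formulas for $\nu_\beta$.

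### 1.3. Outline and earlier work

In Section 2 we derive a recursion for the joint moments of the edge lengths of $R_n$ (Lemma 1) and solve it for the stable parameters (Proposition 4). The theorem is stated and proved in Section 3 (Theorem 5). Its first part follows by inspection of Proposition 4. For the second part, we add one leaf to a tree and compute the probability of the result in two ways (Lemma 6). This shows that an invariant splitting rule is determined by the number $q(2,1)$, and the stable trees already realize every possible value.

The proof in [13] obtains invariance from a Poisson–Dirichlet description of the spinal partitions of stable trees. For the converse, it applies the classification of reversible regenerative compositions of Gnedin and Pitman [9], excludes part of the resulting parameter range, and then reconstructs $\nu$ from the Lévy measure of the tagged fragment. None of these steps is needed here, and we do not revisit the results of [13] on spinal partitions. We do keep two ideas from that paper: comparing the probability of a shape with that of its re-rooted version, and finding the index from the mean edge lengths of $R_2$.

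Invariance itself is due to Aldous [1] for $\beta=2$ and to Duquesne and Le Gall [7] in general; see [8] for a stronger form. It can also be read from the marginal laws that Duquesne and Le Gall computed using the height process [6, Theorem 3.3.3]; see also Goldschmidt and Haas [10]. Proposition 4 describes the same laws through their moments, so only its derivation is offered as new. Lemma 1 extends the classical moment recursion for exponential functionals of subordinators [5], and related calculations for trees with two leaves appear in Pitman and Winkel [18].

On the discrete side, the passage from a product form to affine weights in Proposition 7 follows McCullagh, Pitman and Winkel [16, Theorems 2 and 8]. The resulting growth rule is Marchal's [15]. For binary trees, Steel [19] characterized the uniform model by consistency and a related notion of root invariance, without assuming the Markov branching property.

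## 2. Moments of edge lengths

### 2.1. A recursion

Let $\mathbf t\in\mathbb T_n$, and let $m=(m_A)$ assign a nonnegative integer to each edge of $\mathbf t$. Write $|m|=\sum_A m_A$ and

$$M(\mathbf t,m)=\mathbb E\bigg[\mathbf 1_{\{T_n=\mathbf t\}}\prod_A\frac{\ell_A^{m_A}}{m_A!}\bigg],\qquad z=z(\mathbf t,m)=n+\delta|m|.$$

By exchangeability, this notation extends to trees with any label set.

**Lemma 1.** (i) *If $m_{[n]}\ge1$, let $m^-$ be obtained from $m$ by lowering $m_{[n]}$ by one. Then*

$$\Phi(z-1)\,M(\mathbf t,m)=M(\mathbf t,m^-).$$

(ii) *If $m_{[n]}=0$ and $n\ge2$, let $\mathbf t_1,\ldots,\mathbf t_k$ be the subtrees above the first branch point, $m^i$ the restriction of $m$ to $\mathbf t_i$, and $z_i=z(\mathbf t_i,m^i)$. Then $z=z_1+\cdots+z_k$ and*

$$\Phi(z-1)\,M(\mathbf t,m)=p(z_1,\ldots,z_k)\prod_{i=1}^kM(\mathbf t_i,m^i).$$

*Proof.* Write $\tau=\tau_n$.

(i) Put $r=m_{[n]}$ and $\ell(u)=\int_u^\tau X_v^\delta\,dv$, which is a.s. finite by (3). Then

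$$\frac{\ell_{[n]}^r}{r!}=\int_0^\tau X_u^\delta\,\frac{\ell(u)^{r-1}}{(r-1)!}\,du.$$

Condition on the past at time $u$, on the event $\{\tau>u\}$. The tree $R_n$, with its root edge shortened to $\ell(u)$, is then a copy of $R_n$ with all lengths multiplied by $X_u^\delta$. Hence

$$M(\mathbf t,m)=M(\mathbf t,m^-)\int_0^\infty\mathbb E[X_u^{\delta|m|};\,\tau>u]\,du,$$

and (3) gives the claim.

(ii) Let $B_i$ be the label set of $\mathbf t_i$, let $n_i=\#B_i$, and let $E$ be the event that the first split of $T_n$ is $\{B_1,\ldots,B_k\}$. On $E$, write $X_{\tau-}\sigma_i$ for the frequency of the block of $\Pi(\tau)$ containing $B_i$. Given the past at time $\tau$, the $k$ subtrees are independent copies of the $R_{n_i}$, with lengths multiplied by $(X_{\tau-}\sigma_i)^\delta$. Thus

$$M(\mathbf t,m)=\mathbb E\bigg[X_{\tau-}^{\delta|m|}\prod_i\sigma_i^{\delta|m^i|};\,E\bigg]\prod_iM(\mathbf t_i,m^i).$$

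At an atom $\mathbf s$, the sets $B_1,\ldots,B_k$ receive given distinct colors $j_1,\ldots,j_k$ with probability $\prod_i s_{j_i}^{n_i}$, and then $\sigma_i=s_{j_i}$. By the compensation formula, the expectation above equals

$$p(z_1,\ldots,z_k)\int_0^\infty\mathbb E[X_u^{\delta|m|};\,\tau>u]\,du.$$

We conclude by (3) again. $\square$

The simplest cases of the lemma give some well-known facts; see [12, 17].

**Corollary 2.** *The shapes $(T_n,n\ge1)$ form a consistent Markov branching model, with splitting rule $q(n_1,\ldots,n_k)=p(n_1,\ldots,n_k)/\Phi(n-1)$. This rule determines $\nu$ up to a constant factor. Moreover, for $n\ge1$,*

$$q(n,1)=1-\frac{\Phi(n-1)}{\Phi(n)}>0,\qquad \mathbb E[\ell_{[n]}]=\frac1{\Phi(n-1+\delta)}. \tag{4}$$

*Proof.* The shapes are consistent by construction, and Lemma 1(ii) with $m=0$ is (1). Next,

$$\Phi(n)-\Phi(n-1)=\int\sum_js_j^n(1-s_j)\,\nu(d\mathbf s)=p(n,1)>0,$$

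which gives the first formula in (4). The second is (3) with $y=\delta$. By the first formula, $q$ determines all the ratios $\Phi(n)/\Phi(1)$. It therefore determines $p/\Phi(1)$ at integer arguments, and so it determines $\nu/\Phi(1)$. $\square$

### 2.2. The stable case

**Lemma 3.** *For $\nu=\nu_\beta$, there are constants $c>0$ and $c_k\ge0$, $k\ge2$, such that, with $z=z_1+\cdots+z_k$,*

$$p(z_1,\ldots,z_k)=c_k\,\frac{\prod_i\Gamma(z_i-\alpha)}{\Gamma(z-1)},\qquad \Phi(y)=c\,\frac{\Gamma(y+\gamma)}{\Gamma(y)}\quad(y>0). \tag{5}$$

*Proof.* For $\beta=2$, the formula for $p$ is the beta integral, with $c_2=\sqrt{2/\pi}$ and $c_k=0$ for $k\ge3$. For $\beta<2$, the multivariate Mecke formula for Poisson processes [14, Theorem 4.4] gives

$$\mathbb E\bigg[e^{-\lambda S}\sum_{j_1,\ldots,j_k\text{ distinct}}\prod_i\Delta_{j_i}^{z_i}\bigg]=e^{-\lambda^\alpha}\prod_i\int_0^\infty\kappa x^{z_i-1-\alpha}e^{-\lambda x}\,dx=\kappa^k\lambda^{k\alpha-z}e^{-\lambda^\alpha}\prod_i\Gamma(z_i-\alpha).$$

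Since $S^{1-z}=\Gamma(z-1)^{-1}\int_0^\infty\lambda^{z-2}e^{-\lambda S}\,d\lambda$, the formula for $p$ follows, with

$$c_k=K\kappa^k\int_0^\infty\lambda^{k\alpha-2}e^{-\lambda^\alpha}\,d\lambda.$$

This is positive, and it is finite because $k\alpha>1$.

For $\Phi$, define a finite measure $\eta$ on $(0,1)$ by $\int f\,d\eta=\int\sum_js_j(1-s_j)f(s_j)\,\nu(d\mathbf s)$. Its $n$th moment is $p(n+1,1)=c_2\Gamma(\gamma)\Gamma(n+\gamma)/\Gamma(n+1)$. Hence $\eta(dx)=c'x^{\gamma-1}(1-x)^{-\gamma}dx$ for some $c'>0$. The derivative of $(x/(1-x))^\gamma$ is $\gamma x^{\gamma-1}(1-x)^{-\gamma-1}$, so an integration by parts gives

$$\Phi(y)=\int_0^1\frac{1-x^y}{1-x}\,\eta(dx)=\frac{c'y}{\gamma}\int_0^1x^{y+\gamma-1}(1-x)^{-\gamma}\,dx=\frac{c'\,\Gamma(\alpha)}{\gamma}\,\frac{\Gamma(y+\gamma)}{\Gamma(y)}.\qquad\square$$

**Proposition 4.** *For the stable tree of index $\beta$ and all $\mathbf t\in\mathbb T_n$,*

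$$M(\mathbf t,m)=\frac{\Gamma(\gamma)^n}{c^{|m|}\,\Gamma(n-\alpha+\gamma|m|)}\prod_v\frac{c_{k(v)}}{c}, \tag{6}$$

*where $v$ runs over the branch points of $\mathbf t$ and $k(v)$ is the number of children of $v$.*

*Proof.* Here $\delta=\gamma$. Put $N(\mathbf t,m)=\Gamma(z-\alpha)M(\mathbf t,m)$. As $\alpha+\gamma=1$, we have

$$\Phi(z-1)=c\,\frac{\Gamma(z-\alpha)}{\Gamma(z-1)},\qquad z(\mathbf t,m^-)-\alpha=z-1.$$

By (5), the two parts of Lemma 1 therefore become

$$c\,N(\mathbf t,m)=N(\mathbf t,m^-)\qquad\text{and}\qquad c\,N(\mathbf t,m)=c_k\prod_{i=1}^kN(\mathbf t_i,m^i).$$

For $n=1$ and $m=0$, we have $N=\Gamma(\gamma)$. Induction on $n+|m|$ gives (6). $\square$

## 3. Invariance under uniform re-rooting

Let $R_n^{(1)}$ denote $R_n$ with the labels $0$ and $1$ exchanged, each edge keeping its length. The following definition is that of [13, Definitions 3 and 4].

**Definition 1.** The CRT $(\mathcal T,\mu)$ is *invariant under uniform re-rooting* if $R_n^{(1)}$ has the law of $R_n$ for every $n\ge1$. A consistent Markov branching model is invariant if $T_n^{(1)}$ has the law of $T_n$ for every $n\geq 1$.

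If a CRT is invariant, so is its sequence of shapes. By exchangeability, an invariant model satisfies $P(\mathbf t^{(j)})=P(\mathbf t)$ for every leaf $j$.

**Theorem 5** (Haas, Pitman and Winkel [13]). (i) *The stable tree of any index $\beta\in(1,2]$ is invariant under uniform re-rooting.*

(ii) *If the self-similar fragmentation CRT with parameters $(a,\nu)$ is invariant under uniform re-rooting, then $\nu=C\nu_\beta$ and $a=1/\beta-1$ for some $\beta\in(1,2]$ and $C>0$.*

Multiplying $\nu$ by $C$ divides all lengths by $C$, so the condition in (ii) is also sufficient.

### 3.1. Symmetry of the moments and proof of Theorem 5(i)

Fix $\mathbf t\in\mathbb T_n$. The number of families $m$ with $|m|=r$ grows polynomially in $r$, while $\Gamma(n-\alpha+\gamma r)$ grows faster than any exponential. So (6) gives

$$\mathbb E\Big[\mathbf 1_{\{T_n=\mathbf t\}}\exp\Big(\sum_A\ell_A\Big)\Big]=\sum_mM(\mathbf t,m)<\infty.$$

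The joint distribution of the edge lengths on $\{T_n=\mathbf t\}$ is therefore determined by its moments, and the law of $R_n$ is determined by $M$.

The right-hand side of (6) depends only on $n$, $|m|$ and the degrees of the branch points. None of these changes when $\mathbf t$ is replaced by $\mathbf t^{(1)}$ and each edge keeps its exponent. Thus $R_n^{(1)}$ and $R_n$ have the same function $M$, and hence the same law. $\square$

### 3.2. Adding a leaf and proof of Theorem 5(ii)

In the next two results, we consider a consistent Markov branching model that is invariant under uniform re-rooting and has $q(n,1)>0$ for all $n\ge1$. We put $w_n=1/q(n,1)$, so that $w_1=1$.

**Lemma 6.** *For $k\ge2$ and positive integers $n_1,\ldots,n_k$ with sum $n$,*

$$q(n_1+1,n_2,\ldots,n_k)=\frac{w_{n_1}}{w_n}\,q(n_1,\ldots,n_k). \tag{7}$$

*Proof.* For a tree $\mathbf t$ with $n$ leaves, let $\mathbf t+j$ be obtained by grafting a new leaf onto the middle of the edge adjacent to $j$, where $j$ is a leaf or the root $0$. By (1), $P(\mathbf t+0)=P(\mathbf t)/w_n$. For a leaf $j$ we have $(\mathbf t+j)^{(j)}=\mathbf t^{(j)}+0$, so invariance gives

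$$P(\mathbf t+j)=P(\mathbf t^{(j)}+0)=\frac{P(\mathbf t^{(j)})}{w_n}=\frac{P(\mathbf t)}{w_n}. \tag{8}$$

This holds for trees of every size.

Now choose trees $\mathbf t_1,\ldots,\mathbf t_k$ of positive probability, with $n_1,\ldots,n_k$ leaves and disjoint label sets. Join them at a first branch point to form $\mathbf t$, and let $j$ be a leaf of $\mathbf t_1$. Applying (8) to $\mathbf t$ and then (1), we get

$$P(\mathbf t+j)=\frac{q(n_1,\ldots,n_k)}{w_n}\prod_iP(\mathbf t_i).$$

Applying (1) first and then (8) to $\mathbf t_1$, we get

$$P(\mathbf t+j)=\frac{q(n_1+1,n_2,\ldots,n_k)}{w_{n_1}}\prod_iP(\mathbf t_i).$$

Comparing the two expressions proves (7). $\square$

**Proposition 7.** *The splitting rule $q$ is determined by the single number $q(2,1)$, which lies in $(0,1/3]$.*

*Proof.* Let $W_n=w_1\cdots w_{n-1}$, with $W_1=1$. By (7) and symmetry, the quantity $q(n_1,\ldots,n_k)W_n/\prod_iW_{n_i}$ is unchanged when any $n_i$ is increased by one. Hence

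$$q(n_1,\ldots,n_k)=b_k\,\frac{W_{n_1}\cdots W_{n_k}}{W_n} \tag{9}$$

for some constants $b_k\ge0$, with $b_2=1$. Substituting (9) into (2) and multiplying by $W_{n+1}/\prod_iW_{n_i}$ gives

$$b_{k+1}=b_k\,(w_n-1-w_{n_1}-\cdots-w_{n_k}).$$

We use this for the two-block sizes $(n,1)$, and for $k$ blocks of size one:

$$w_{n+1}=w_n+2+b_3\quad(n\ge1),\qquad b_{k+1}=b_k\,(w_k-1-k)\quad(k\ge2). \tag{10}$$

So $b_3$ determines all the $w_n$, then all the $b_k$, and then $q$ by (9). Finally, $1/q(2,1)=w_2=3+b_3\ge3$. $\square$

*Proof of Theorem 5(ii).* By Corollary 2, Proposition 7 applies to the shapes of our CRT. By part (i), it also applies to the shapes of each stable tree. For the stable tree of index $\beta$, (4) and (5) give

$$q(2,1)=1-\frac{\Phi(1)}{\Phi(2)}=\frac{\gamma}{1+\gamma},$$

which takes every value in $(0,1/3]$ as $\beta$ ranges over $(1,2]$. Our CRT therefore has the splitting rule of some stable tree. By Corollary 2, $\nu=C\nu_\beta$ for some $\beta\in(1,2]$ and $C>0$.

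It remains to find the index. In $R_2$, the root edge and the edge adjacent to leaf $1$ have the same mean length, by invariance. Together they form the single edge of $R_1$. By (4), this means that $2/\Phi(1+\delta)=1/\Phi(\delta)$. The formula for $\Phi$ in (5) holds for $C\nu_\beta$ up to the factor $C$, so

$$2=\frac{\Phi(1+\delta)}{\Phi(\delta)}=\frac{\delta+\gamma}{\delta}.$$

Hence $\delta=\gamma$, that is, $a=1/\beta-1$. $\square$

**Remark.** With $\beta$ as in the last proof, the solution of (10) is $w_n=(n\beta-1)/(\beta-1)$ and $b_{k+1}=b_k(k-\beta)/(\beta-1)$. By (1) and (9), $P(\mathbf t)=W_n^{-1}\prod_vb_{k(v)}$. Thus, given $T_n$, leaf $n+1$ joins each edge with probability $(\beta-1)/(n\beta-1)$, and each branch point with $k$ children with probability $(k-\beta)/(n\beta-1)$. This is Marchal's growth rule [15], obtained here as a consequence of invariance.

## References

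[1] Aldous, D. (1991). The continuum random tree. II. An overview. In *Stochastic Analysis (Durham, 1990)* 23–70. Cambridge Univ. Press.

[2] Bertoin, J. (2001). Homogeneous fragmentation processes. *Probab. Theory Related Fields* **121** 301–318.

[3] Bertoin, J. (2002). Self-similar fragmentations. *Ann. Inst. H. Poincaré Probab. Statist.* **38** 319–340.

[4] Bertoin, J. (2006). *Random Fragmentation and Coagulation Processes.* Cambridge Univ. Press.

[5] Carmona, P., Petit, F. and Yor, M. (1997). On the distribution and asymptotic results for exponential functionals of Lévy processes. In *Exponential Functionals and Principal Values Related to Brownian Motion.* Bibl. Rev. Mat. Iberoamericana, Madrid.

[6] Duquesne, T. and Le Gall, J.-F. (2002). Random trees, Lévy processes and spatial branching processes. *Astérisque* **281**.

[7] Duquesne, T. and Le Gall, J.-F. (2005). Probabilistic and fractal aspects of Lévy trees. *Probab. Theory Related Fields* **131** 553–603.

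[8] Duquesne, T. and Le Gall, J.-F. (2009). On the re-rooting invariance property of Lévy trees. *Electron. Commun. Probab.* **14** 317–326.

[9] Gnedin, A. and Pitman, J. (2005). Regenerative composition structures. *Ann. Probab.* **33** 445–479.

[10] Goldschmidt, C. and Haas, B. (2015). A line-breaking construction of the stable trees. *Electron. J. Probab.* **20**. arXiv:1407.5691.

[11] Haas, B. and Miermont, G. (2004). The genealogy of self-similar fragmentations with negative index as a continuum random tree. *Electron. J. Probab.* **9** 57–97.

[12] Haas, B., Miermont, G., Pitman, J. and Winkel, M. (2008). Continuum tree asymptotics of discrete fragmentations and applications to phylogenetic models. *Ann. Probab.* **36** 1790–1837.

[13] Haas, B., Pitman, J. and Winkel, M. (2009). Spinal partitions and invariance under re-rooting of continuum random trees. *Ann. Probab.* **37** 1381–1411.

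[14] Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process.* Cambridge Univ. Press.

[15] Marchal, P. (2008). A note on the fragmentation of a stable tree. In *Fifth Colloquium on Mathematics and Computer Science. Discrete Math. Theor. Comput. Sci. Proc.* **AI** 489–500.

[16] McCullagh, P., Pitman, J. and Winkel, M. (2008). Gibbs fragmentation trees. *Bernoulli* **14** 988–1002.

[17] Miermont, G. (2003). Self-similar fragmentations derived from the stable tree. I. Splitting at heights. *Probab. Theory Related Fields* **127** 423–454.

[18] Pitman, J. and Winkel, M. (2015). Regenerative tree growth: Markovian embedding of fragmenters, bifurcators, and bead splitting processes. *Ann. Probab.* **43** 2611–2646.

[19] Steel, M. (2012). Root location in random trees: A polarity property of all sampling consistent phylogenetic models except one. arXiv:1203.5835.
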